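\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\shP}{\mathsf{\#P}}
\newcommand{\QUOT}{\mathsf{QUOT}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}

\title{Computational complexity of the finite quotients of a fixed group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finitely presented group, chosen once and for all, and let a finite group $G$ be given by generating permutations. We prove that deciding whether $G$ is a quotient of $\Gamma$ is $\NP$-complete when $\Gamma$ is the fundamental group of any finite-volume hyperbolic 3-manifold, the group of any non-trivial torus knot, or any finitely generated, non-elementary Fuchsian group that is not free. In particular, it is $\NP$-complete to recognize Hurwitz groups and to recognize $(2,3)$-generated groups. We also prove a dichotomy for every finitely generated $\Gamma$: the number of homomorphisms $\Gamma \to G$ is either multiplicative over the composition factors of $G$, or $\shP$-hard to compute.

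The first proof uses so many copies of a simple group that a surjection from $\Gamma$ must involve every available map to that group exactly once. The remaining freedom is to permute these maps, and we constrain the permutation by linear equations on their Schur invariants.
\end{abstract}

\maketitle

\section{Introduction}

Section \ref{s:background} describes the problem, and Section \ref{s:results} states our two main theorems. Their proofs are sketched in Section \ref{s:sketch}. Section \ref{s:related} compares them with earlier work.

\subsection{Background}\label{s:background}

In 1893, Hurwitz showed that a compact Riemann surface of genus $g \ge 2$ has at most $84(g-1)$ automorphisms. The groups that attain this bound are the non-trivial finite quotients of
\[ \langle x,y \mid x^2 = y^3 = (xy)^7 = 1 \rangle. \]
They are now called Hurwitz groups, and a large literature is devoted to deciding which groups they are \cite{Conder}. For some families there is a tidy answer. For example, Macbeath showed that $\PSL(2,p)$ is a Hurwitz group exactly when the prime $p$ is $0$ or $\pm 1$ modulo $7$ \cite{Macbeath}. For finite groups in general, no usable criterion has been found.

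The same question has been asked about other groups. For the modular group it is the $(2,3)$-generation problem \cite{LS}. For a surface group, it asks which groups act freely on the covers of a given surface as their deck groups. For knot groups it goes back at least to Fox \cite{Fox}.

One way to make the question precise is to ask for a polynomial-time test. For free groups there is such a test, at least with randomness. Holt and Tracey \cite{HT}, building on Lucchini and Thakkar \cite{LT}, compute the least number of generators of a permutation group in expected polynomial time. We show that, unless $\mathsf{P} = \NP$, there is no polynomial-time test for Hurwitz groups, for $(2,3)$-generated groups, or for the quotients of any one hyperbolic surface group or hyperbolic knot group.

\subsection{Statement of results}\label{s:results}

\subsubsection{Preliminaries}
Write $\#H(\Gamma,G)$ for the number of homomorphisms $\Gamma \to G$. Let $\QUOT_\Gamma$ be the problem of deciding whether one of them is surjective. We adopt the following conventions.

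\begin{itemize}
\item Only $G$ is input. An algorithm may have any finite amount of information about $\Gamma$ built in.
\item The group $G$ is given by a list of generating permutations. If it were given by a multiplication table, then exhaustive search would take polynomial time.
\item Fuchsian groups are discrete subgroups of $\PSL(2,\mathbb{R})$, and surface groups are fundamental groups of closed, orientable surfaces.
\end{itemize}

\subsubsection{Quotients}

\begin{mthm}\label{th:main1}
The problem $\QUOT_\Gamma$ is $\NP$-complete via Karp reduction for each of the following groups $\Gamma$:
\begin{enumerate}
\item the fundamental group of a complete hyperbolic 3-manifold of finite volume;
\item a finitely generated, non-elementary Fuchsian group that is not free;
\item the group of a non-trivial torus knot.
\end{enumerate}
\end{mthm}

The proof applies to every finitely presented group with the retraction property (R) of Section \ref{s:retract}. Together with \cite{HT}, part (2) determines the complexity of $\QUOT_\Gamma$ for all finitely generated, non-elementary Fuchsian groups. We record the classical cases.

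\begin{cor}
Each of the following properties of a permutation group is $\NP$-complete: being a Hurwitz group; being a quotient of $\PSL(2,\Z)$; being the deck group of an unbranched regular cover of a fixed closed, orientable surface of genus at least $2$; and being a quotient of the figure-eight knot group.
\end{cor}

Since $|G|$ is computable in polynomial time, Hurwitz's theorem gives a further consequence.

\begin{cor}
It is $\NP$-hard to compute the least genus $g \ge 2$ of a compact Riemann surface on which a given permutation group acts faithfully by automorphisms.
\end{cor}

\subsubsection{Homomorphisms}
For counting, we need no geometric hypothesis.

\begin{mthm}\label{th:main2}
Let $\Gamma$ be a finitely generated group. Then one of the following holds.
\begin{enumerate}
\item For every finite group $G$, with composition factors $S_1,\dots,S_r$,
\[ \#H(\Gamma,G) = \#H(\Gamma,S_1) \cdots \#H(\Gamma,S_r). \]
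\item Computing $\#H(\Gamma,G)$ for permutation groups $G$ is $\shP$-hard via Turing reduction.
\end{enumerate}
The second alternative holds whenever some homomorphism $\Gamma \to Q$ fails to lift along some surjection $E \onto Q$ of finite groups.
\end{mthm}

Free groups satisfy the first alternative. The lifting criterion applies to $\Z^2$ (take $E$ to be the quaternion group), to cyclic groups of prime order, and, by Proposition \ref{p:supply}, to every group in Theorem \ref{th:main1}.

\subsection{Proof sketches}\label{s:sketch}

\subsubsection{Theorem \ref{th:main1} proof sketch}
Suppose first that $\Gamma$ is a surface group, and let $S = \PSL(2,p)$. Let $k$ be the number of normal subgroups of $\Gamma$ with quotient $S$. It is polynomial in $p$. Up to automorphisms of the factors, a surjection $\Gamma \onto S^k$ is an ordering of these $k$ subgroups. Each subgroup carries one bit, its Schur invariant, which records whether the map to $S$ lifts to $\SL(2,p)$. A surjection thus spells out a binary word of length $k$. The number of ones is prescribed, but their positions are arbitrary. Replacing $S^k$ by a central extension imposes linear equations on the word. Finding a solution of prescribed weight to a linear system is $\NP$-hard.

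For other groups, we know how to produce many maps to $S$ only after passing to a finite-index subgroup $\Delta$. This creates three difficulties.

\begin{itemize}
\item A target for $\Delta$ must be converted to a target for $\Gamma$. We do this by induction, as in a wreath product.
\item A surjection from $\Gamma$ to the induced group might single out a subgroup other than $\Delta$. A compactness argument gives one fixed finite quotient that makes this harmless.
\item Induction preserves surjectivity only for maps that do not extend beyond $\Delta$, and maps with different invariants may extend to different subgroups. We find a subgroup of index $n$ with exponentially many invariants. It has only $n^{O(\log n)}$ overgroups, so many of the invariants share the same one.
\end{itemize}

\subsubsection{Theorem \ref{th:main2} proof sketch}
If the number of lifts along $E \onto Q$ depends on the homomorphism being lifted, then we turn that dependence into an interaction between two copies of $Q$. Placing one copy of $Q$ at each vertex of a graph gives a spin system whose partition function is $\shP$-hard.

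\subsubsection{Outline}
Section \ref{s:complexity} states the results from complexity theory that we use. Section \ref{s:group} deals with the first two difficulties above, and Section \ref{s:schur} with the third. Section \ref{s:reductions} proves the main theorems, and Section \ref{s:discussion} lists some remaining questions.

\subsection{Related results}\label{s:related}

The closest earlier hardness result with a fixed source that we know is due to Pak (see \cite[\S1.3]{PZ}). It says that counting the conjugacy classes of a permutation group is $\shP$-hard, which is the case $\Gamma = \Z^2$ of Theorem \ref{th:main2}. Pak and Zhang \cite{PZ} give upper bounds for a range of counting problems about finite groups. We know of no earlier determination of the complexity of $\QUOT_\Gamma$ for any group in Theorem \ref{th:main1}.

More is known when the target is fixed and the source is the input. Kuperberg and Samperton \cite{KS1,KS2,Samperton} proved $\NP$-completeness and $\shP$-completeness results for maps from homology sphere groups and knot groups to a fixed non-abelian simple group. Samperton and Wei{\ss} \cite{SW} showed that counting maps from a finitely presented group to any fixed non-abelian finite group is $\shP$-hard. Those reductions store a problem instance in the source, so they do not apply when the source is a single group.

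We use two established tools for studying maps to simple groups. One is Hall's lemma on joint surjectivity \cite{Hall}. The other is the Schur, or lifting, invariant of Conway and Parker (see \cite{FV}) and of Dunfield and Thurston \cite{DT}. Both also appear in \cite{Samperton}.

\section{Complexity theory and algorithms review}\label{s:complexity}

An instance of \emph{positive one-in-three satisfiability} is a list of clauses, each of which is a triple of Boolean variables. It is satisfiable if some assignment makes exactly one entry of each clause true.

\begin{thm}[Schaefer \cite{Schaefer}]\label{th:schaefer}
Positive one-in-three satisfiability is $\NP$-complete.
\end{thm}

For a symmetric matrix $B$ with index set $I$, and a finite graph $Y$ with vertex set $V$, put
\[ Z_B(Y) = \sum_{\sigma: V \to I} \ \prod_{\text{edges } uv} B(\sigma_u,\sigma_v). \]
We need the following special case of a dichotomy of Bulatov and Grohe.

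\begin{thm}[\cite{BG}]\label{th:bg}
Let $B$ be a symmetric matrix of non-negative integers. If some principal $2 \times 2$ submatrix has positive entries and non-zero determinant, then $Z_B$ is $\shP$-hard via Turing reduction.
\end{thm}

\begin{prop}\label{p:np}
If $\Gamma$ is finitely presented, then $\QUOT_\Gamma$ is in $\NP$.
\end{prop}

\begin{proof}
A witness lists the images of the generators of $\Gamma$. The verifier checks that they satisfy the relations, lie in $G$, and generate a group of order $|G|$. Membership and order are computable in polynomial time \cite{FHL}.
\end{proof}

\section{Group theory lemmas}\label{s:group}

Throughout this section, $S$ is a finite, non-abelian simple group.

\subsection{Joint surjectivity}

\begin{lemma}\label{l:hall}
Let $L$ be a perfect central extension of $S^r$. A homomorphism $K \to L$ is surjective if and only if the $r$ induced maps $K \to S$ are surjective and have distinct kernels.
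\end{lemma}

\begin{proof}
For $L = S^r$ this is Hall's lemma; see \cite[Lem.~3.7]{DT}. In general, if $H \le L$ maps onto $S^r$, then $L = H Z(L)$, and so $L = [L,L] \le H$.
\end{proof}

\subsection{Induced extensions}\label{s:ind}

Let $K \le \Delta \le \Gamma$, where $K$ is normal and of finite index in $\Gamma$. Put
\[ Q = \Gamma/K, \qquad D = \Delta/K, \qquad X = \Gamma/\Delta. \]
Choose coset representatives $t_x$ for $x \in X$, with $t_o = 1$ for the trivial coset $o$. Define $c(\gamma,x) = t_{\gamma x}^{-1} \gamma t_x \in \Delta$. Then
\[ c(\gamma\gamma',x) = c(\gamma,\gamma' x)\, c(\gamma',x), \]
and $c$ descends to a map $Q \times X \to D$.

Let $E \onto D$ be a finite extension with kernel $L$. We define $\Ind E$ to be the set of pairs $(q,(e_x)_{x \in X})$ such that $q \in Q$ and $e_x \in E$ maps to $c(q,x)$. It is a group under the product
\[ (q,(e_x)) \, (q',(e'_x)) = (qq', (e_{q'x} e'_x)), \]
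and it is an extension of $Q$ with kernel $L^X$. If $E$ acts faithfully on a set $\Omega$, then $\Ind E$ acts faithfully on $Q \sqcup (X \times \Omega)$.

Now suppose that $L$ is a perfect central extension of $S^k$. A homomorphism $f: \Delta \to E$ that lifts $\Delta \to D$ takes $K$ into $L$, so it yields $k$ maps $f_i : K \to S$.

\begin{lemma}\label{l:ind}
The quotient map $\Gamma \to Q$ lifts to a surjection $\Gamma \onto \Ind E$ if and only if $\Delta \to D$ has a lift $f: \Delta \to E$ such that every $f_i$ is surjective and the $k|X|$ subgroups $t_x (\ker f_i) t_x^{-1}$ are distinct.
\end{lemma}

\begin{proof}
A lift $F(\gamma) = (\gamma K, (e_x(\gamma)))$ of $\Gamma \to Q$ gives a lift $f = e_o|_\Delta$ of $\Delta \to D$. Every lift $f$ arises this way, since we can take $e_x(\gamma) = f(c(\gamma,x))$.

For $\kappa \in K$, compare the $o$-components of the two sides of $F(\kappa) F(t_x) = F(t_x) F(t_x^{-1} \kappa t_x)$. This gives
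\[ e_x(\kappa) = e_o(t_x) \, f(t_x^{-1} \kappa t_x) \, e_o(t_x)^{-1}. \]
The map $F$ is surjective exactly when $F(K) = L^X$. By the formula, this happens exactly when
\[ K \to L^X, \qquad \kappa \mapsto (f(t_x^{-1} \kappa t_x))_{x \in X} \]
is surjective. Lemma \ref{l:hall} finishes the proof.
\end{proof}

\subsection{Prescribing a finite quotient}

Lemma \ref{l:ind} concerns lifts of one particular map $\Gamma \to Q$. An instance of $\QUOT_\Gamma$ is only a group, and cannot name such a map. The next lemma removes this restriction.

\begin{lemma}\label{l:pin}
Let $\Gamma$ be finitely generated, and let $\sigma: \Gamma \onto Q$ be a finite quotient. Then $\sigma$ factors through a finite quotient $\sigma^+ : \Gamma \onto Q^+$ with the following property. Let $G_0 \onto Q$ be any finite extension, and let $G = G_0 \times_Q Q^+$ be the fiber product.
\begin{enumerate}
\item If $G$ is a quotient of $\Gamma$, then $\sigma$ lifts to a surjection $\Gamma \onto G_0$.
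\item The converse holds if the kernel of $G_0 \to Q$ has no non-trivial quotient of order at most $|Q^+|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the profinite completion $\hat\Gamma$ as the inverse limit of a tower of finite quotients $Q_i$, with $Q_0 = Q$. Let $Y_i$ be the finite set of surjections $\Gamma \onto Q_i$. The images of the sets $Y_i$ in $Y_0$ form a decreasing sequence, which is constant from some index $i_0$ on. We take $Q^+ = Q_{i_0}$.

A surjection $\Gamma \onto G$ gives a surjection $F: \Gamma \onto G_0$ and an element of $Y_{i_0}$, and these induce the same $\phi \in Y_0$. Thus $\phi$ lifts to every $Y_i$, and by compactness it lifts to a compatible sequence. That sequence is a continuous surjection $\alpha: \hat\Gamma \to \hat\Gamma$ with $\hat\sigma \alpha = \hat\phi$. Finitely generated profinite groups are Hopfian \cite[\S2.5]{RZ}, so $\alpha$ is invertible. The restriction of $\hat F \alpha^{-1}$ to $\Gamma$ lifts $\sigma$, and it is surjective because $\Gamma$ has dense image in $\hat\Gamma$.

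Conversely, let $F : \Gamma \onto G_0$ lift $\sigma$. The map $(F,\sigma^+): \Gamma \to G$ covers $Q^+$. The group $F(\ker \sigma^+)$ is normal of index at most $|Q^+|$ in $F(\ker \sigma) = \ker(G_0 \to Q)$, so the two are equal. Hence the image of $(F,\sigma^+)$ also contains the kernel of $G \to Q^+$.
\end{proof}

\section{Schur invariants on finite-index subgroups}\label{s:schur}

The goal of this section is Proposition \ref{p:supply}, which supplies the two truth values for our reduction.

\subsection{The simple groups}\label{s:simple}

Fix a prime $\ell$. For a prime $p \equiv 1 \pmod{\ell^2}$, put
\[ S = \PSL(\ell,p), \qquad P = \Aut(S), \qquad O = P/S. \]
If $\ell = 2$, then $P = \PGL(2,p)$ and $O = \Z/2$. If $\ell$ is odd, then $P$ is $\PGL(\ell,p)$ extended by the inverse-transpose involution, and $O$ is dihedral of order $2\ell$. In either case we identify $O$ with a group that does not depend on $p$.

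Let $\tilde P$ be the preimage of $\PGL(\ell,p) \le \PSL(\ell,\overline{\F}_p)$ in $\SL(\ell,\overline{\F}_p)$, extended by inverse-transpose when $\ell$ is odd. We obtain an extension
\[ 1 \to \Z/\ell \to \tilde P \to P \to 1 \]
in which the preimage of $S$ is $\SL(\ell,p)$. The group $P$ acts on $\Z/\ell$ through a character $\chi: O \to \{\pm 1\}$. This character is trivial if $\ell = 2$, and is the unique non-trivial one otherwise. Let $\omega$ be a normalized 2-cocycle for the extension.

Let $\xi \in \F_p^\times$ have order $\ell^2$, and put $w = \diag(\xi,\dots,\xi,\xi^{1-\ell}) \in \SL(\ell,p)$. We will use two homomorphisms $\theta: \Pi \to S$ that do not lift to $\SL(\ell,p)$.

\begin{itemize}
\item If $\Pi = \Z/\ell$, send a generator to the image of $w$. Every lift of this element has $\ell$th power $\xi^\ell I \ne I$.
\item If $\Pi$ is a surface group of positive genus with standard generators $a_i,b_i$, take $\ell = 2$. Send $a_1$ to $\pm\left(\begin{smallmatrix} 0 & -1 \\ 1 & 0\end{smallmatrix}\right)$, send $b_1$ to $\pm w$, and send the other generators to $1$. The surface relator evaluates to $-I$ on any lifts.
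\end{itemize}

\begin{lemma}\label{l:unique}
Let $K$ be normal in $\Delta$. Suppose that $\rho,\rho' : \Delta \to P$ both map $K$ onto $S$, with the same kernel on $K$. Then $\rho' = g \rho g^{-1}$ for some $g \in P$.
\end{lemma}

\begin{proof}
There is a $g \in \Aut(S)$ for which this equation holds on $K$. For $\delta \in \Delta$, the elements $\rho'(\delta)$ and $g\rho(\delta)g^{-1}$ then induce the same automorphism of $S$, so they are equal.
\end{proof}

\subsection{Admissible homomorphisms}

Let $\Gamma$ be finitely presented. A \emph{type} is a pair $(\Delta,\epsilon)$, where $\Delta \le \Gamma$ has finite index and $\epsilon: \Delta \to O$ is a homomorphism. To a type we attach the group
\[ A = H^2(\Delta;\Z/\ell), \]
with $\Delta$ acting on the coefficients by $\chi\epsilon$. It is finite because $\Delta$ is finitely presented. If $\rho: \Delta \to P$ lifts $\epsilon$, then its \emph{Schur invariant} is
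\[ s(\rho) = \rho^*[\omega] \in A. \]
It vanishes exactly when $\rho$ lifts to $\tilde P$.

Each $\gamma \in \Gamma$ that normalizes $\Delta$ and preserves $\chi\epsilon$ induces an automorphism $\gamma^*$ of $A$, by conjugation on $\Delta$ and the identity on $\Z/\ell$. Write $[a]$ for the orbit of $a \in A$ under the maps $\pm\gamma^*$. Elements of $\Delta$ act by $\pm 1$, so
\begin{equation}\label{e:orbit}
|[a]| \le 2[\Gamma:\Delta].
\end{equation}

Now fix a finite-index normal subgroup $K$ of $\Gamma$ with $K \le \ker\epsilon$. We call $\rho: \Delta \to P$ \emph{admissible} if it lifts $\epsilon$, if $\rho(K) = S$, and if the normalizer in $\Gamma$ of
\[ N_\rho = K \cap \ker \rho \]
is exactly $\Delta$. Two admissible maps are \emph{equivalent} if their subgroups $N_\rho$ are conjugate in $\Gamma$.

\begin{lemma}\label{l:orbit}
If $\rho$ and $\rho'$ are equivalent, then $[s(\rho)] = [s(\rho')]$.
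\end{lemma}

\begin{proof}
Let $N_{\rho'} = \gamma^{-1} N_\rho \gamma$. Both subgroups have normalizer $\Delta$, so $\gamma$ normalizes $\Delta$. By Lemma \ref{l:unique}, there is a $g \in P$ with $\rho'(\delta) = g \rho(\gamma\delta\gamma^{-1}) g^{-1}$ for all $\delta$. Applying $\chi$ shows that $\gamma$ preserves $\chi\epsilon$. Conjugation by a lift of $g$ is an automorphism of $\tilde P$ that acts on $\Z/\ell$ by $\pm 1$. Therefore $s(\rho') = \pm\gamma^* s(\rho)$.
\end{proof}

\subsection{Virtual retractions}\label{s:retract}

Let $F_3$ be the free group of rank 3. We say that $\Gamma$ has \emph{property (R)} if there is a central cyclic subgroup $C \le \Gamma$, possibly trivial, such that some finite-index subgroup of $\Gamma/C$ has a split surjection onto $\Pi * F_3$. Here $\Pi$ must be cyclic of prime order, or a surface group of positive genus.

\begin{prop}\label{p:retract}
Every group in Theorem \ref{th:main1} either has property (R) or is a surface group of genus at least $2$.
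\end{prop}

\begin{proof}
Suppose first that $\Gamma$ is a hyperbolic 3-manifold group. By Agol \cite{Agol} and Wise \cite{Wise}, together with \cite{HW,CDW}, it has an orientation-preserving subgroup $\Gamma_0$ of finite index in which every geometrically finite subgroup is a retract of a finite-index subgroup. If the manifold has a cusp, let $\Pi \cong \Z^2$ be a cusp subgroup of $\Gamma_0$. If it is closed, let $\Pi \le \Gamma_0$ be a quasi-Fuchsian surface group, which exists by Kahn and Markovic \cite{KM}.

Choose a closed round disk in the domain of discontinuity of $\Pi$ that is disjoint from its other $\Pi$-translates. The limit set of $\Gamma_0$ is the whole sphere, so $\Gamma_0$ contains a Schottky group of rank 3 whose defining disks lie inside this disk. By the Klein--Maskit combination theorem \cite[Ch.~VII]{Maskit}, the two subgroups generate a geometrically finite copy of $\Pi * F_3$. Thus $\Gamma$ has property (R).

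Next, suppose that $\Gamma$ is Fuchsian. If it is torsion-free and not free, then it is a surface group of genus at least 2. Otherwise, let $x \in \Gamma$ have prime order $\ell$. Let $\Gamma_0$ be a torsion-free normal subgroup of finite index, and let $\eta: \Gamma_0\langle x \rangle \to \Z/\ell$ be the quotient by $\Gamma_0$.

Take a small interval about a limit point, lying within a fundamental sector for $\langle x \rangle$. In each of three disjoint subintervals, choose a pair of hyperbolic elements of $\Gamma_0$ whose axes cross and have their endpoints in that subinterval. High powers of these six elements, together with $x$, generate a group whose quotient orbifold has genus 3. By Scott's theorem \cite{Scott}, a compact core of this orbifold embeds in $\mathbb{H}^2/\Delta_0$ for some finite-index subgroup $\Delta_0 \le \Gamma_0\langle x\rangle$ that contains $x$.

A standard presentation of $\Delta_0$ therefore has at least three pairs of handle generators $a_i,b_i$. It also has an elliptic generator, which has order $\ell$ and is not killed by $\eta$. Send $a_1,a_2,a_3$ to a basis of $F_3$, send $b_1,b_2,b_3$ to $1$, and send every other generator $y$ to $\eta(y)$. The relations are respected, so we obtain a split surjection $\Delta_0 \onto \Z/\ell * F_3$.

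Finally, the group of a non-trivial torus knot has infinite cyclic center. Its central quotient is a non-elementary Fuchsian group with torsion, to which the previous case applies.
\end{proof}

\subsection{Two abundant invariants}

Write $5[a]$ for the set of sums of five elements of $[a]$. It contains $[a]$, because $[a] = -[a]$.

\begin{prop}\label{p:supply}
Let $\Gamma$ be a finitely presented group with property (R), or a surface group of genus at least $2$. Then there are a prime $\ell$, a finite-index normal subgroup $K$, and a constant $\beta > 0$ with the following property. For every sufficiently large prime $p \equiv 1 \pmod{\ell^2}$, there are a type $(\Delta,\epsilon)$ with $K \le \ker\epsilon$ and elements $a,b \in A$ such that:
\begin{enumerate}
\item each of $a$ and $b$ is the Schur invariant of at least $\beta p$ pairwise inequivalent admissible maps;
\item $b \notin 5[a]$;
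\item the Schur invariant of every admissible map is inflated from $\Delta/K$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume property (R), and let $r: \bar\Delta_0 \onto \Pi * F_3$ be the split surjection, where $\bar\Delta_0 \le \Gamma/C$ has index $n_0$. Choose $\ell$ and $\theta: \Pi \to S$ as in Section \ref{s:simple}.

\emph{Step 1: the subgroups.} Map $\Pi * F_3$ onto $\Z/j$ by sending one basis element of $F_3$ to a generator, and killing $\Pi$ and the other two. The kernel is
\[ \Lambda_j = \Pi_1 * \dots * \Pi_j * F_{2j+1}, \]
where each $\Pi_i$ is a conjugate of $\Pi$. Let $\bar\Delta_j = r^{-1}(\Lambda_j)$. Using the splitting, we regard each $\Pi_i$ as a subgroup of $\bar\Delta_j$. Let $\Delta_j$ be the preimage of $\bar\Delta_j$ in $\Gamma$. It has index $n = jn_0$.

Let $\mathcal T$ be the set of types $(\Delta,\epsilon)$ with $\Delta_j \le \ker\epsilon$. Such a $\Delta$ is generated by $\Delta_j$ and at most $\log_2 n$ coset representatives of $\Delta_j$, and $\epsilon$ is determined by its values on them. Hence $|\mathcal T| \le (2\ell n)^{\log_2 n}$. We can therefore fix $j$ so large that
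\begin{equation}\label{e:j}
2^j > \ell \, |\mathcal T| \, (2n)^5.
\end{equation}

There are finitely many types in $\mathcal T$, and each has a finite group $A$. So we can choose a finite-index normal subgroup $K$ of $\Gamma$, contained in $\Delta_j$, such that every class in these groups that is inflated from some finite quotient is inflated from $\Delta/K$. This gives (3) for all types in $\mathcal T$. None of these choices depends on $p$. From now on, assume that $|S| > [\Gamma:K]$.

\emph{Step 2: the homomorphisms.} Fix a generating pair of $S$. For $J \subseteq \{1,\dots,j\}$ and $u \in S$, define a surjection $\Lambda_j \onto S$ as follows. It is $\theta$ on $\Pi_i$ for $i \in J$, and is trivial on the other $\Pi_i$. It takes the first two free generators to the generating pair, the third to $u$, and the rest to $1$. Let $\phi_{J,u}: \Delta_j \onto S$ be its pullback.

The group $\phi_{J,u}(K)$ is normal in $S$ and has index less than $|S|$, so it equals $S$. Put $N = K \cap \ker\phi_{J,u}$, and let $\Delta \ge \Delta_j$ be the normalizer of $N$ in $\Gamma$. The conjugation action of $\Delta$ on $K/N = S$ is a homomorphism
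\[ \rho_{J,u}: \Delta \to P \]
that extends $\phi_{J,u}$. By construction, it is admissible for some type in $\mathcal T$.

For fixed $J$, different values of $u$ give maps $\phi_{J,u}$ that are not conjugate in $P$, because an automorphism of $S$ that fixes a generating pair is trivial. By Lemma \ref{l:unique}, they give $|S| \ge p$ different subgroups $N$. Each has at most $n$ conjugates in $\Gamma$. Hence there are a type $\tau_J \in \mathcal T$ and a Schur invariant $a_J$ that are shared by at least $\beta p$ pairwise inequivalent maps $\rho_{J,u}$, where $\beta^{-1} = n \sum_{\mathcal T} |A|$.

\emph{Step 3: comparing invariants.} The restriction of $a_J$ to $\Delta_j$ is inflated from the class in $H^2(\bar\Delta_j;\Z/\ell)$ that obstructs lifting one of our maps $\bar\Delta_j \to S$ to $\SL(\ell,p)$. That class is non-zero on $\Pi_i$ exactly when $i \in J$, so it determines $J$. By the five-term exact sequence, the kernel of inflation from $\bar\Delta_j$ to $\Delta_j$ is a quotient of $\operatorname{Hom}(C,\Z/\ell)$, and so has order at most $\ell$. Thus the map $J \mapsto (\tau_J,a_J)$ is at most $\ell$-to-one.

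By \eqref{e:j}, some type occurs with more than $(2n)^5$ different invariants $a_J$. Let $a$ be one of them. By \eqref{e:orbit}, another one, $b$, lies outside $5[a]$. This proves the proposition under property (R).

\emph{Step 4: surface groups.} Take $\ell = 2$, $\Delta = \Gamma$ and $\epsilon = 1$, so that $A = \Z/2$. Choose $K$ to satisfy (3), as in Step 1. For $z \in \F_p^\times$, send
\[ a_1 \mapsto \pm\begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}, \qquad b_1 \mapsto \pm I \text{ or } \pm w, \qquad a_2 \mapsto \pm\begin{pmatrix} 1 & z \\ 0 & 1 \end{pmatrix}, \]
and send the other generators to $1$. The image contains both unitriangular subgroups, so it is $S$. These maps are admissible when $p$ is large. The Schur invariant is $0$ for the first choice of the image of $b_1$, and $1$ for the second. The image of $a_1a_2$ has trace $\pm z$, so Lemma \ref{l:unique} shows that each choice gives at least $(p-1)/2$ inequivalent maps. We take $a = 0$ and $b = 1$.
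\end{proof}

\section{Reductions}\label{s:reductions}

\subsection{Reduction to the quotient problem}

We now prove Theorem \ref{th:main1}. By Propositions \ref{p:np} and \ref{p:retract}, it suffices to prove $\NP$-hardness for a group $\Gamma$ as in Proposition \ref{p:supply}. Take $\ell$, $K$ and $\beta$ from that proposition. Put $Q = \Gamma/K$, and let $Q^+$ be given by Lemma \ref{l:pin}.

Let $\Phi$ be an instance of positive one-in-three satisfiability with $m$ clauses. Number the occurrences of variables in its clauses by $1,\dots,3m$. Choose a prime $p \equiv 1 \pmod{\ell^2}$ that is large enough for Proposition \ref{p:supply}, with $\beta p \ge 2m$ and $|S| > |Q^+|$. By the prime number theorem for arithmetic progressions, we can take $p = O(m)$. Let $(\Delta,\epsilon)$, $a$ and $b$ be as in the proposition, and put $D = \Delta/K$.

\subsubsection{The linear system}

Let $k$ be the total number of equivalence classes of admissible maps. Set aside $2m$ classes that have representatives with invariant $a$, and $m$ classes that have representatives with invariant $b$. These two collections are disjoint by Lemma \ref{l:orbit}, since $[a] \ne [b]$. Choose representatives of the remaining classes, and call their invariants $c_{3m+1},\dots,c_k$.

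Consider the following equations in unknowns $x_1,\dots,x_k \in A$:
\begin{equation}\label{e:system}
\begin{aligned}
x_i &= c_i && \text{for } i > 3m, \\
x_i - x_{i'} &= 0 && \text{for distinct occurrences $i,i'$ of the same variable}, \\
x_i + x_{i'} + x_{i''} &= 2a + b && \text{for each clause } (i,i',i'').
\end{aligned}
\end{equation}

\begin{lemma}\label{l:sat}
The instance $\Phi$ is satisfiable if and only if there are pairwise inequivalent admissible maps $\rho_1,\dots,\rho_k$ such that $x_i = s(\rho_i)$ solves \eqref{e:system}.
\end{lemma}

\begin{proof}
A satisfying assignment has $2m$ false occurrences and $m$ true ones. Distribute the representatives with invariant $a$ among the former, and those with invariant $b$ among the latter. Together with the chosen representatives for $i > 3m$, they solve the system.

Conversely, $k$ pairwise inequivalent admissible maps represent every class once. By Lemma \ref{l:orbit}, the multiset of orbits $[x_i]$ is therefore the same for any such list. The first group of equations accounts for the orbits $[c_i]$. So $2m$ of the elements $x_1,\dots,x_{3m}$ lie in $[a]$, and the other $m$ lie in $[b]$.

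Call an occurrence true if $x_i \in [b]$. By the second group of equations, this defines a truth assignment. If all three entries of a clause were false, then
\[ b = x_i + x_{i'} + x_{i''} - a - a \in 5[a], \]
contrary to the choice of $b$. Each of the $m$ clauses thus has a true entry. There are only $m$ true entries, so each clause has exactly one.
\end{proof}

We apply Gaussian elimination over $\F_\ell$ to \eqref{e:system}. If it has no solution in $A^k$, then $\Phi$ is unsatisfiable, and we output a fixed finite group that needs more generators than $\Gamma$ does. Otherwise we discard redundant equations until the left sides are linearly independent. The solution set is unchanged, and every unknown still occurs in some equation. Let $\mathcal E$ be the set of remaining equations.

\subsubsection{The extension gadget}

Define
\[ E_0 = \{ (d,g_1,\dots,g_k) \in D \times P^k \mid \text{each $g_i$ maps to } \epsilon(d) \in O \}. \]
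This group acts on $\Z/\ell$ through $\chi\epsilon(d)$. By Proposition \ref{p:supply}(3), each right side $y$ in \eqref{e:system} is inflated from a normalized cocycle $\alpha_y$ on $D$. To an equation $\sum_i n_i x_i = y$, we attach the cocycle
\begin{equation}\label{e:cocycle}
\sum_i n_i \, \omega(g_i,g_i') - \alpha_y(d,d')
\end{equation}
on $E_0$. Together these cocycles define an extension
\[ 1 \to (\Z/\ell)^{\mathcal E} \to E \to E_0 \to 1. \]

A lift of $\Delta \to D$ to $E_0$ is a list of $k$ maps $\rho_i : \Delta \to P$ that lift $\epsilon$. It pulls \eqref{e:cocycle} back to the class $\sum_i n_i s(\rho_i) - y$. So it lifts further to $E$ exactly when the invariants $s(\rho_i)$ solve \eqref{e:system}.

The kernel $L$ of $E \to D$ is a central extension of $S^k$. It is the pushout of $\SL(\ell,p)^k$ along the coefficient matrix $(\Z/\ell)^k \to (\Z/\ell)^{\mathcal E}$. This matrix is surjective because the left sides are independent. Thus $L$ is a quotient of $\SL(\ell,p)^k$. In particular, it is perfect, and every simple quotient of a power of $L$ is isomorphic to $S$.

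The output of the reduction is
\[ G = (\Ind E) \times_Q Q^+. \]

\begin{lemma}\label{l:correct}
The group $G$ is a quotient of $\Gamma$ if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Since $|S| > |Q^+|$, Lemma \ref{l:pin} says that $G$ is a quotient of $\Gamma$ exactly when $\Gamma \to Q$ lifts to a surjection onto $\Ind E$. By Lemma \ref{l:ind}, this happens exactly when there are lifts $\rho_1,\dots,\rho_k$ of $\epsilon$ such that their invariants solve \eqref{e:system}, each $\rho_i(K)$ equals $S$, and the subgroups $t_x N_{\rho_i} t_x^{-1}$ are all distinct.

Each $N_{\rho_i}$ is normal in $\Delta$. So for fixed $i$, these subgroups run over all of its conjugates, and they are distinct exactly when its normalizer is $\Delta$. The last two conditions therefore say that the $\rho_i$ are admissible and pairwise inequivalent. Now apply Lemma \ref{l:sat}.
\end{proof}

\subsubsection{End of the proof}

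It remains to construct $G$ in polynomial time. Only finitely many types satisfy $K \le \ker\epsilon$. For each of them, we build into the algorithm a presentation of $\Delta$, the group $A$ with its orbits, and the cocycles $\alpha_y$ for the inflated classes. We also build in $Q^+$, generators of $K$, and coset representatives of $K$, along with their conjugation action on $K$.

The order of $\tilde P$ is polynomial in $m$. So we can list all homomorphisms $\Delta \to P$ in polynomial time, and in particular $k$ is polynomial in $m$. Two surjections $K \onto S$ have the same kernel exactly when they are conjugate in $P$, so we can test admissibility and equivalence. We can test whether $s(\rho) = y$ by searching for a lift to the extension defined by the single equation $x_1 = y$. Exhaustive search thus finds $(\Delta,\epsilon)$, $a$, $b$ and the system \eqref{e:system}.

Each equation involves at most three unknowns. Keeping only $d$, those coordinates $g_i$, and the coordinate in $\Z/\ell$ for that equation defines a homomorphism from $E$ to a group of order at most $\ell|D||P|^3$. These homomorphisms are jointly injective. The union of their regular actions is therefore a faithful action of $E$ of polynomial degree. By Section \ref{s:ind}, we get such actions for $\Ind E$ and for $G$.

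Finally, $G$ is an extension of $Q^+$ with kernel $L^{\Gamma/\Delta}$. It is generated by the images of $k[\Gamma:\Delta]$ copies of $\SL(\ell,p)$, together with one preimage of each element of $Q^+$. All of these permutations can be written down in polynomial time. Theorem \ref{th:main1} now follows from Lemma \ref{l:correct} and Theorem \ref{th:schaefer}. \qed

\subsection{Reduction to the counting problem}

We now prove Theorem \ref{th:main2}. Given a surjection $\pi: E \onto Q$ of finite groups with kernel $N$, let $\lambda(\rho)$ be the number of lifts of $\rho: \Gamma \to Q$ to $E$. For the trivial map we have $\lambda(1) = \#H(\Gamma,N) > 0$.

If $\lambda$ is constant for every $\pi$, then $\#H(\Gamma,E) = \#H(\Gamma,N) \, \#H(\Gamma,Q)$, and the first alternative follows by induction. Otherwise, fix $\pi$ and $\rho$ with $\lambda(\rho) \ne \lambda(1)$. This case includes any failure of lifting. We will show that the second alternative holds.

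Let $W$ be the group of permutations of $Q \times E$ of the form
\[ (x,y) \mapsto (qx, e_x y), \]
where $q \in Q$ and all of the elements $e_x \in E$ have the same image $q' \in Q$. Recording $(q,q')$ gives a surjection $W \onto Q \times Q$. For $\sigma,\tau : \Gamma \to Q$, let $M(\sigma,\tau)$ be the number of lifts of $(\sigma,\tau)$ to $W$. If $\sigma$ is trivial, then the coordinates $e_x$ are independent lifts of $\tau$, so
\[ M(1,1) = \lambda(1)^{|Q|}, \qquad M(1,\rho) = \lambda(\rho)^{|Q|}. \]

Choose a set-theoretic section $v: Q \to E$. Conjugation by $(x,y) \mapsto (x,v(x)y)$ fixes $q$ and replaces $e_x$ by $v(qx) e_x v(x)^{-1}$. It therefore takes the subgroup of $W$ where $q' = 1$ isomorphically onto the subgroup where $q' = q$. The first subgroup splits over $Q$, as we see by taking all $e_x = 1$. Hence
\[ M(\rho,1) = M(\rho,\rho) > 0. \]
The rows of $M$ indexed by $1$ and $\rho$ thus have positive inner product and are not proportional. By the Cauchy--Schwarz inequality, $B = MM^T$ satisfies the hypothesis of Theorem \ref{th:bg}.

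Given a graph $Y$, define a group $G_Y$ as follows. An element assigns some $q_u \in Q$ to each vertex $u$. To each edge $uu'$, it assigns two elements of $W$ that lie over $(q_u,q')$ and $(q_{u'},q')$ for a common $q' \in Q$. Multiplication is coordinatewise. Sorting homomorphisms by their vertex components gives
\[ \#H(\Gamma,G_Y) = \sum_{(\sigma_u)} \ \prod_{\text{edges } uu'} \ \sum_\tau M(\sigma_u,\tau) M(\sigma_{u'},\tau) = Z_B(Y). \]

The group $G_Y$ is a subgroup of a product of linearly many fixed finite groups. It maps onto the product of the vertex groups, and the kernel is a direct product of one fixed group per edge. Generating permutations are therefore computable in polynomial time. So $Z_B$ reduces to $\#H(\Gamma,-)$, which proves the theorem. \qed

\section{Discussion and further directions}\label{s:discussion}

\subsection{Other source groups}
Theorem \ref{th:main1} covers all non-trivial knots other than satellites. We expect that it holds for satellites too, but we have not verified property (R) for them. There is no analogue for quotients of the lifting criterion in Theorem \ref{th:main2}. For example, $\Z^2$ meets that criterion, although its quotients are easy to recognize.

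\subsection{Restricted targets}
The groups in our reduction have many non-abelian composition factors. Theorem \ref{th:main1} therefore places no obstacle in the way of classifying the simple Hurwitz groups. It also leaves open the complexity of $\QUOT_\Gamma$ for solvable inputs.

\subsection{Multiplicative groups}
Every finitely generated group whose profinite completion is free satisfies the first alternative of Theorem \ref{th:main2}. We do not know whether any other finitely presented group does.

\end{document}
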